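\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Fattening at conical singularities]{Fattening at conical singularities:\\ a counterexample and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chodosh, Daniels-Holgate and Schulze state that a compact hypersurface $M^n\subset\RR^{n+1}$, $2\le n\le 6$, with an isolated conical singularity fattens instantly under level set flow exactly when its tangent cone fattens. We show that this fails for a hypersurface that approaches the critical double cone slowly.

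We give a short proof of the dichotomy, and of the accompanying structure and uniqueness theorems, when the outermost expanders are strictly stable or $M$ approaches its cone at a power rate. The first case includes every cone that admits the Jacobi fields used in the original proof. Our only barrier is a weighted distance function.
\end{abstract}

\maketitle

\section{Introduction}

Hypersurfaces move by mean curvature flow when their normal velocity is their mean curvature vector. The level set flow $t\mapsto F_t(X)$ of \cite{CGG,ES} extends this motion to every closed set $X\subset\RR^{n+1}$. A hypersurface \emph{fattens} if its level set flow acquires interior points, and it fattens \emph{instantly} if this happens at arbitrarily small times. We study when fattening can be read off from a tangent cone.

Throughout, $2\le n\le 6$, and $\cC\subset\RR^{n+1}$ is the cone over a smooth closed embedded hypersurface of $\mathbb S^n$. We let $M$ be a compact hypersurface with a \emph{conical singularity modeled on $\cC$}. This means that $M\setminus\{0\}$ is smooth and embedded, and that $\lambda M\to\cC$ locally smoothly in $\RR^{n+1}\setminus\{0\}$, with multiplicity one, as $\lambda\to\infty$.

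Let $U$ be the compact region bounded by $M$, and let $W=\lim_{\lambda\to\infty}\lambda U$. For a region $X$, write $X'$ for the closure of its complement. The \emph{outermost flows} $M(t)$ and $M'(t)$ are the time slices of the spacetime boundaries of the level set flows of $U$ and $U'$. The \emph{outermost expanders} are
\[
\Sigma=\partial F_1(W),\qquad \Sigma'=\partial F_1(W').
\]
They are known to be smooth and stable (Section \ref{sec:cones}). We will assume one of the following.
\begin{itemize}
\item[(S)] $\Sigma$ and $\Sigma'$ are strictly stable.
\item[(P)] For some $\alpha>0$, $\dist(x,\cC)=O(|x|^{1+\alpha})$ as $x\to0$ in $M$.
\end{itemize}
Note that (S) asks for no rate of convergence, and (P) allows every cone.

\begin{theorem}[Fattening dichotomy]\label{thm:dichotomy}
Assume \textup{(S)} or \textup{(P)}. Then $M$ fattens instantly if and only if $\cC$ fattens.
\end{theorem}

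This comes with a description of the flow for short times.

\begin{theorem}[Structure of the flow]\label{thm:structure}
Assume \textup{(S)}, or \textup{(P)}, or that $\cC$ does not fatten. Then $M(t)$ and $M'(t)$ are smooth mean curvature flows for small $t>0$. As $t\searrow0$,
\[
t^{-1/2}M(t)\to\Sigma,\qquad t^{-1/2}M'(t)\to\Sigma'
\]
locally smoothly, and $t^{-1/2}F_t(M)\to F_1(\cC)$ in the local Hausdorff sense.
\end{theorem}

\begin{theorem}[Uniqueness]\label{thm:unique}
Assume \textup{(S)} or \textup{(P)}. If $\cC$ does not fatten, then $F_t(M)=M(t)=M'(t)$ for small $t>0$.
\end{theorem}

These conclusions are those of Chodosh--Daniels-Holgate--Schulze \cite[Theorems 1.1--1.4]{CDHS}, who state them without (S) or (P). So we prove less than is stated there. Some additional hypothesis is unavoidable:

\begin{theorem}[Counterexample]\label{thm:counter}
For each $2\le n\le6$ there is a compact hypersurface $M$, with a conical singularity modeled on a round double cone $\cC$, such that $\cC$ fattens and $M$ never fattens. Moreover, $t^{-1/2}M(t)$ does not converge locally smoothly to $\Sigma$.
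\end{theorem}

\begin{remark}
The barriers in \cite{CDHS} are built from positive Jacobi fields of linear growth on $\Sigma$ and $\Sigma'$, whose existence is asserted in \cite[Lemma 2.5]{CDHS}. Such fields exist only if (S) holds; see Remark \ref{rem:jacobi}. Our theorems therefore cover every case in which that argument applies, and under (P) they cover degenerate cones as well. One case is left undecided here: we do not know whether Theorem \ref{thm:unique} holds when both (S) and (P) fail.
\end{remark}

\subsection{Related work}
The closest work is \cite{CDHS}. From it we take the plan of first identifying the forward blow-up by a barrier and then using the resulting smooth flow as the base of a barrier for uniqueness. We also take from it the observation that a constant height is a supersolution far out on an expander, and the multiplicity argument in Proposition \ref{prop:resolved}. We use none of its results.

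Outermost flows were studied by Hershkovits--White \cite{HW}, who use a signed distance multiplied by a function of time as a barrier. The regularity of outermost expanders is due to Ilmanen \cite{IlmLect} for $n=2$ and to Chodosh--Choi--Mantoulidis--Schulze \cite{CCMS} for $n\le6$. Assuming a power rate for all derivatives, J.~Chen \cite{Chen} recently constructed a smooth flow from $M$ modeled on any prescribed connected expander, by a fixed point argument. Spending the rate to shift the Jacobi operator, and correcting a supersolution by a compactly supported source, both appear in that paper's linear theory.

The critical angle for double cones goes back to Angenent--Ilmanen--Chopp \cite{AIC}; see also Helmensdorfer \cite{Hel}. Our example rests on the known fact that the critical cone fattens while narrower ones do not.

\subsection{Strategy of proof}
Let $d_X(x,t)$ be the depth of a point $x$ in $F_t(X)$. Near a smooth boundary, $(\partial_t-\Delta)d_X\approx|A|^2d_X$. So if $\psi>0$ is a strict supersolution of $\partial_t-\Delta-|A|^2$ along the boundary, no weak set flow can reach depth $\eps\psi$ for a first time. One linear equation on $\Sigma$ gives such a $\psi$, defined on all of space (Section \ref{sec:barrier}).

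We apply this principle in a ball about the origin that shrinks to a point as $t\searrow0$; comparison with spheres controls everything outside the ball. It shows that points deep in $F_t(W)$ lie in $F_t(U)$, which gives Theorem \ref{thm:structure}. The outer flow is then smooth, so the same argument works with $U$ and $W$ exchanged. If $F_t(\cC)$ has no interior, this makes $F_t(M)$ very thin, and a last application of the principle shows that it has no thickness at all.

No Jacobi fields, welding of barriers, pseudolocality or expansions for normal graphs are needed. The outside results we use are collected in Section \ref{sec:prelim}, and they are also inputs to \cite{CDHS}.

\subsection{Organization}
Section \ref{sec:prelim} contains background and the comparison with spheres. Section \ref{sec:barrier} constructs the barrier. Theorem \ref{thm:structure} is proved in Section \ref{sec:fat}, and Theorems \ref{thm:unique} and \ref{thm:dichotomy} in Section \ref{sec:unique}. The counterexample is in Section \ref{sec:counter} and is independent of Sections \ref{sec:barrier}--\ref{sec:unique}.

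\section{Preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive constants that depend only on $M$ and may change from line to line. In Sections \ref{sec:prelim}--\ref{sec:unique}, whatever is proved for $(U,W,\Sigma)$ holds for $(U',W',\Sigma')$ with the same proof.

\subsection{Weak set flows and the level set flow}
For a unit vector $e$, set
\[
\Box_ef=\partial_tf-\tr_{e^\perp}\nabla^2f .
\]
A closed set $Z\subset\RR^{n+1}\times[0,\infty)$ is a \emph{weak set flow} if each $(x,t)\in Z$ with $t>0$ has the following two properties.
\begin{itemize}
\item[(Z1)] It is a limit of points of $Z$ at strictly earlier times.
\item[(Z2)] Let $f$ be smooth near $(x,t)$, with $f=0$ and $\nabla f\ne0$ at $(x,t)$. If $f\le0$ at all nearby earlier points of $Z$, then $\Box_ef\ge0$ at $(x,t)$, where $e=\nabla f/|\nabla f|$.
\end{itemize}
This is equivalent to the usual definition by avoidance of smooth flows \cite{HWavoid}. Smooth properly embedded mean curvature flows are examples. The track
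\[
\cF(X)=\{(x,t):x\in F_t(X)\}
\]
is the largest weak set flow whose initial slice lies in $X$. It is monotone in $X$ and commutes with translations and parabolic dilations. We use three standard facts \cite{ES,Giga,HWavoid,Ilm}.
\begin{itemize}
\item[(F1)] Two weak set flows, one of them compact, that are disjoint at some time remain disjoint. In particular, comparison with spheres gives
\begin{equation}\label{eq:sphere}
\dist(q,F_t(X))^2\ge\dist(q,X)^2-2nt .
\end{equation}
\item[(F2)] If $\limsup X_i\subset X$, then $\limsup\cF(X_i)\subset\cF(X)$. Here $\limsup$ is the set of subsequential limits of points.
\item[(F3)] Let $X$ be the closure of its interior, and let $\sigma_X=\dist(\cdot,X')-\dist(\cdot,X)$. The viscosity solution $u$ with initial value $\sigma_X$ is continuous, and $\{u\ge s\}$, $\{u\le s\}$, $\{u=s\}$ are the level set flows of their initial slices. Hence
\[
F_t(X)\cup F_t(X')=\RR^{n+1},\qquad F_t(X)\cap F_t(X')=F_t(\partial X),
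\]
and the complement of $\cF(X)$ is the union of the flows $\cF(\{\sigma_X\le-\eta\})$, $\eta>0$.
\end{itemize}
In particular $M(t)\cup M'(t)\subset F_t(M)$. The \emph{depth} function of $X$ is
\[
d_X(x,t)=\dist\big(x,\RR^{n+1}\setminus F_t(X)\big).
\]

\subsection{Cones and expanders}\label{sec:cones}
An \emph{expander} is a hypersurface with $\mathbf H=x^\perp/2$; its dilates by $\sqrt t$ move by mean curvature. It has no compact components, because $\Delta|x|^2>0$ on it. Its Jacobi operator and second variation are
\[
L=\Delta+\tfrac12x\cdot\nabla+|A|^2-\tfrac12,\qquad
Q(\zeta)=\int\Big(|\nabla\zeta|^2+\big(\tfrac12-|A|^2\big)\zeta^2\Big)e^{|x|^2/4}.
\]
Let $\lambda_1$ be the infimum of $Q(\zeta)$ over $\zeta\in C_c^\infty$ with $\int\zeta^2e^{|x|^2/4}=1$. The expander is \emph{stable} if $\lambda_1\ge0$ and \emph{strictly stable} if $\lambda_1>0$.

By scaling, $F_t(W)=\sqrt t\,F_1(W)$. The next result concerns the cone alone, and is the only place where $n\le6$ is used.

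\begin{theorem}[{\cite{IlmLect}, \cite[Theorem 8.21]{CCMS}}]\label{thm:cone}
The sets $F_1(W)$ and $F_1(W')$ are regions with smooth boundary. Their boundaries $\Sigma$ and $\Sigma'$ are stable expanders, smoothly asymptotic to $\cC$ with multiplicity one.
\end{theorem}

By (F3), if $\cC$ does not fatten then these two regions are complementary and $\Sigma=\Sigma'$.

\subsection{Brakke flows}\label{sec:brakke}
All Brakke flows below are integral and unit-regular, that is, smooth near each point of Gaussian density one. We use the monotonicity formula \cite{Hui} and the following compactness and regularity theorem \cite{Ilm,SW,Whi}. A sequence of such flows with uniform local mass bounds subconverges to such a flow. The supports converge in $\{t>0\}$, and the convergence is smooth near each point with $t>0$ where the limit is smooth with multiplicity one.

Hershkovits--White \cite[Appendix B]{HW} showed that the outer and inner flows of a \emph{smooth} closed hypersurface are each the support of such a Brakke flow, starting from the area measure. This extends to $M$.

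\begin{lemma}\label{lem:brakke}
There is a Brakke flow starting from $\cH^n\lfloor M$, with bounded area ratios, whose support in $\{t>0\}$ is $\partial\cF(U)$.
\end{lemma}

\begin{proof}
Rounding off the corner of $U\cup \overline B_{1/i}(0)$ gives smooth regions $U_i\supset U$ with $U_i\to U$ and $\cH^n\lfloor\partial U_i\to\cH^n\lfloor M$. We have $\cF(U)\subset\cF(U_i)$, and $\limsup\cF(U_i)\subset\cF(U)$ by (F2). So $\partial\cF(U_i)\to\partial\cF(U)$ in $\{t>0\}$. Take a limit of the Brakke flows supported on $\partial\cF(U_i)$. Its area ratios are bounded by monotonicity, since those of $M$ are.
\end{proof}

\subsection{Comparison with spheres}

\begin{lemma}\label{lem:far}
There is a constant $K$ with the following property. Let $X,Y\in\{U,W\}$, $t>0$ and $x\in F_t(Y')$, and put $\omega=|\sigma_X(x)-\sigma_Y(x)|$. If $|x|\ge K\sqrt t$ and $\omega\le|x|/4$, then
\[
d_X(x,t)\le\omega+Kt/|x| .
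\]
\end{lemma}

\begin{proof}
Let $V$ be one of $U,U',W,W'$. Since the singularity is conical, at each $p\in\partial V\setminus\{0\}$ there is an open ball $B_r(q)$ of radius $r=c|p|$ that is tangent to $\partial V$ at $p$ and misses $V$. By \eqref{eq:sphere},
\begin{equation}\label{eq:ball}
\dist(q,F_t(V))\ge r-2nt/r .
\end{equation}
Suppose that $x\in F_t(V)$ and $h=\dist(x,V)>0$, and let $p\in V$ be a nearest point. Then $h^2\le2nt$ by \eqref{eq:sphere}. Also $hr\le2nt$: this is clear if $r\le h$, and otherwise $|x-q|=r-h$ and it follows from \eqref{eq:ball}. As $|x|\le h+|p|$, we get
\begin{equation}\label{eq:drift}
|x|\dist(x,V)\le Ct\qquad\text{for all }x\in F_t(V).
\end{equation}

Now let $x$ be as in the statement. We may assume $x\in F_t(X)$. Applying \eqref{eq:drift} to $X$ and to $Y'$ gives
\[
|\sigma_X(x)|\le\omega+Ct/|x|\le|x|/2
\]
if $K$ is large. So a nearest point $p\in\partial X$ to $x$ has $|p|\ge|x|/2$, and $r^2>2nt$ if $K$ is large. By \eqref{eq:ball}, $d_X(p,t)\le2nt/r\le Ct/|x|$. Finally $d_X(x,t)\le|\sigma_X(x)|+d_X(p,t)$.
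\end{proof}

\section{A distance barrier}\label{sec:barrier}

Assume (S) or (P). Under (S), put $\gamma=\frac12$. Otherwise fix $\gamma\in(\frac12,1)$ with $(1-\gamma)(1+\alpha)>\gamma$. Put $\beta=\gamma-\frac12$, and note that $t^\gamma\le\sqrt t\le t^{1-\gamma}$ for $t\le1$. The hypotheses enter only through the two properties
\begin{gather}
\beta+\lambda_1(\Sigma)>0,\label{eq:gap}\\
\sup_{|x|\le\Lambda t^{1-\gamma}}|\sigma_U-\sigma_W|=o(t^\gamma)\quad\text{as $t\searrow0$, for each fixed $\Lambda$.}\label{eq:rate}
\end{gather}
The first follows from (S), or from stability and $\beta>0$. For the second, $M$ is a normal graph over $\cC$ near $0$. Its height in $B_{2r}(0)$ is $o(r)$ in general, and $O(r^{1+\alpha})$ under (P). The same bound holds for $|\sigma_U-\sigma_W|$ on $B_r(0)$, because $U,U',W,W'$ all contain $0$, so the relevant nearest points lie in $B_{2r}(0)$.

\begin{lemma}\label{lem:weight}
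There is a smooth function $\varphi\ge1$ on $\RR^{n+1}$, equal to $1$ outside a compact set, with $(\beta-L)\varphi\ge\frac18$ on $\Sigma$.
\end{lemma}

\begin{proof}
Since $|A|\to0$ at infinity, there is $g\in C_c^\infty(\Sigma)$ with $g\ge\max\{0,|A|^2-\frac14\}$. By \eqref{eq:gap}, the functional
\[
w\mapsto Q(w)+\int_\Sigma(\beta w^2-2gw)e^{|x|^2/4}
\]
is convex and coercive on the weighted space $H^1$. Replacing $w$ by $|w|$ does not increase it, so it has a minimizer $w\ge0$. This is a smooth solution of $(\beta-L)w=g$, and
\[
(\beta-L)(1+w)=\beta+\tfrac12-|A|^2+g\ge\tfrac14 .
\]
Since $\int w^2e^{|x|^2/4}<\infty$, interior estimates on balls of radius $1/|x|$ give $|w|+|\nabla w|\le C|x|^{1+n/2}e^{-|x|^2/8}$ for large $|x|$. So if $\chi$ is a cutoff equal to $1$ near $0$, then $\varphi=1+\chi(x/R)w$ works for large $R$. Extend $\varphi-1$ to a nonnegative function in $C_c^\infty(\RR^{n+1})$.
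\end{proof}

Our weight is
\[
\psi(x,t)=t^\gamma\varphi(x/\sqrt t),\qquad\text{so that}\quad t^\gamma\le\psi\le Ct^\gamma .
\]
Call $X\in\{U,W\}$ \emph{resolved} if the following hold.
\begin{itemize}
\item[(R1)] For small $t>0$, $F_t(X)$ is a region whose boundary $N(t)$ is a smooth mean curvature flow.
\item[(R2)] $t^{-1/2}F_t(X)\to F_1(W)$ locally smoothly as $t\searrow0$.
\item[(R3)] If $t_i\searrow0$, $x_i\in N(t_i)$ and $|x_i|/\sqrt{t_i}\to\infty$, then $t_i^{-1/2}(F_{t_i}(X)-x_i)$ subconverges locally smoothly to a half-space.
\end{itemize}
By Theorem \ref{thm:cone}, $W$ is resolved. By (R2), (R3) and compactness, $N(t)$ has an embedded tubular neighborhood of radius $c\sqrt t$ for small $t$. In particular $|A|\le C/\sqrt t$ on $N(t)$.

\begin{prop}[No first contact]\label{prop:barrier}
Let $X$ be resolved. There is $\delta\in(0,1)$ such that, for every weak set flow $Z$ and every $\eps\in(0,\delta]$, each point of
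\[
Z_\eps=\{(x,t)\in Z:\ 0<t\le\delta,\ d_X(x,t)\ge\eps\psi(x,t)\}
\]
is a limit of points of $Z_\eps$ at strictly earlier times.
\end{prop}

\begin{proof}
We have $\Box_e\psi=t^{-1}\psi\,G(x/\sqrt t,e)$, where
\[
G(y,e)=\gamma-\frac{\frac12y\cdot\nabla\varphi(y)+\tr_{e^\perp}\nabla^2\varphi(y)}{\varphi(y)} .
\]
The function $G$ is Lipschitz, and equals $\gamma$ for large $|y|$. If $y\in\Sigma$ and $\nu$ is a unit normal there, the expander equation gives $G(y,\nu)-|A_\Sigma|^2=\varphi^{-1}(\beta-L)\varphi\ge c$. Hence, by (R2) and (R3), for small $t$,
\begin{equation}\label{eq:super}
G(p/\sqrt t,\nu(p))\ge t|A(p)|^2+c\qquad\text{for all }p\in N(t).
\end{equation}

Write $d=d_X$, and suppose the claim fails at $(x,t)\in Z_\eps$. Then $f=d-\eps\psi$ is negative at all nearby earlier points of $Z$. By (Z1) and continuity, $f(x,t)=0$. So at this point
\[
0<\theta:=d/\sqrt t\le C\delta .
\]
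For small $\delta$, the point $x$ lies in the tubular neighborhood of $N(t)$, and $f$ is smooth near $(x,t)$. Let $p\in N(t)$ be nearest to $x$, let $\nu=\nabla d(x,t)$, and let $\kappa_j$ be the principal curvatures at $p$, with $\mathbf H=\sum\kappa_j\nu$. Then $\partial_td=-\sum\kappa_j$. The Hessian $\nabla^2d$ annihilates $\nu$ and has eigenvalues $-\kappa_j/(1-\kappa_jd)$ on $\nu^\perp$.

Since $|\eps\nabla\psi|=d|\nabla\psi|/\psi\le C\theta$, we have $\nabla f\ne0$, and $e=\nabla f/|\nabla f|$ satisfies $|e-\nu|\le C\theta$. Therefore
\[
\Box_ed=\sum_j\frac{\kappa_j^2\,d}{1-\kappa_jd}+\nabla^2d(e-\nu,e-\nu)\le\frac dt\big(t|A(p)|^2+C\theta\big).
\]
On the other hand $|x-p|=\theta\sqrt t$, so \eqref{eq:super} gives
\[
\eps\,\Box_e\psi=\frac dt\,G(x/\sqrt t,e)\ge\frac dt\big(t|A(p)|^2+c-C\theta\big).
\]
Thus $\Box_ef<0$ if $\delta$ is small, contrary to (Z2).
\end{proof}

\section{Fattening}\label{sec:fat}

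We first compare the flows of $U$ and $W$ near the origin. The statement is symmetric in the two sets, and we will use it in both directions.

\begin{prop}\label{prop:compare}
Assume \textup{(S)} or \textup{(P)}. Let $\{X,Y\}=\{U,W\}$ with $X$ resolved, and let $\eps,\Lambda>0$. For all small $t>0$,
\[
|x|\le\Lambda t^{1-\gamma}\ \text{ and }\ d_X(x,t)\ge\eps t^\gamma\quad\Longrightarrow\quad x\in F_t(Y).
\]
\end{prop}

\begin{proof}
We may decrease $\eps$ and increase $\Lambda$. So we may replace $\eps t^\gamma$ by $\eps\psi$, and assume that $\eps\le\delta$ and $\Lambda\ge2K/\eps$. By Lemma \ref{lem:far} and \eqref{eq:rate}, there is $T\in(0,\delta]$ such that
\begin{equation}\label{eq:side}
d_X(x,t)\le o(t^\gamma)+Kt^\gamma/\Lambda<\eps\psi(x,t)
\end{equation}
whenever $0<t\le T$, $x\in F_t(Y')$ and $|x|=\Lambda t^{1-\gamma}$.

Fix $\eta>0$ and let $Z=\cF(\{\sigma_Y\le-\eta\})\subset\cF(Y')$. This closed set does not contain $(0,0)$, so
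\[
Z_\eps\cap\{t\le T,\ |x|\le\Lambda t^{1-\gamma}\}
\]
is compact. By \eqref{eq:side}, it lies in $\{|x|<\Lambda t^{1-\gamma}\}$. An earliest point of it would contradict Proposition \ref{prop:barrier}, so it is empty. Since $T$ does not depend on $\eta$, the claim follows from (F3).
\end{proof}

\begin{prop}\label{prop:resolved}
Assume \textup{(S)}, or \textup{(P)}, or that $\cC$ does not fatten. Then $U$ is resolved.
\end{prop}

\begin{proof}
Let $t_i\searrow0$. Take either $x_i=0$ for all $i$, or $x_i\in M(t_i)$ with $|x_i|/\sqrt{t_i}\to\infty$. Set $U_i=t_i^{-1/2}(U-x_i)$. In the first case $U_i$ converges to $V=W$. In the second, $\dist(x_i,M)\le\sqrt{2nt_i}$ by \eqref{eq:sphere}, so a subsequence of $U_i$ converges smoothly to a half-space $V$. In both cases $U_i'\to V'$ and $\cH^n\lfloor\partial U_i\to\cH^n\lfloor\partial V$. We work in $\{t>0\}$, where $\partial\cF(V)$ is smooth.

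By (F2), each compact set outside $\cF(V)$ misses $\cF(U_i)$ for large $i$. We claim that each compact set in the interior of $\cF(V)$ lies in $\cF(U_i)$ for large $i$. If $\partial V$ does not fatten, such a set misses $\cF(V')$, and the claim follows from (F2) for $U_i'$ and (F3). Otherwise $V=W$ and (S) or (P) holds. Before rescaling, the points in question then satisfy $|x|\le\Lambda\sqrt t$ and $d_W(x,t)\ge\eps\sqrt t$ for fixed $\Lambda,\eps>0$. So the claim follows from Proposition \ref{prop:compare} with $(X,Y)=(W,U)$.

Hence $\partial\cF(U_i)\to\partial\cF(V)$. The corresponding rescalings of the flow in Lemma \ref{lem:brakke} subconverge to a Brakke flow that starts from $\cH^n\lfloor\partial V$ and has support $\partial\cF(V)$. By the constancy theorem, its multiplicity on each component of $\partial F_t(V)$ is a constant integer for almost every $t$. This integer is nonincreasing in $t$ by Brakke's inequality, and so it is positive, given the support. Each component is unbounded, and far from the origin $\partial V$ is nearly a plane at scale $\sqrt t$. There, monotonicity from time $0$ shows that the density is less than $2$. So every multiplicity is one.

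By Section \ref{sec:brakke}, $\cF(U_i)\to\cF(V)$ locally smoothly in $\{t>0\}$. At time $1$ this gives (R2) and (R3). It also gives (R1): a sequence of singular points $(p_i,t_i)$ of $\partial\cF(U)$ with $t_i\searrow0$ is excluded by the first case if $p_i/\sqrt{t_i}$ has a bounded subsequence, and by the second case otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Apply Proposition \ref{prop:resolved} to $U$ and $U'$. Only the Hausdorff convergence remains. By (F2), $\limsup t^{-1/2}F_t(M)\subset F_1(\cC)$. Points of $\Sigma\cup\Sigma'$ are limits of points of $t^{-1/2}(M(t)\cup M'(t))\subset t^{-1/2}F_t(M)$. Any other point of $F_1(\cC)$ is interior to both $F_1(W)$ and $F_1(W')$. By (R2) and (F3), a fixed ball about it lies in $t^{-1/2}F_t(M)$ for all small $t$.
\end{proof}

\section{Uniqueness}\label{sec:unique}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
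Both $U$ and $U'$ are resolved. Fix a small $\eps>0$. We claim that, for $t$ small depending on $\eps$,
\begin{equation}\label{eq:thin}
d_U(x,t)<\eps t^\gamma\qquad\text{for all }x\in F_t(U').
\end{equation}
Put $\Lambda=2K/\eps$. For $|x|\ge\Lambda t^{1-\gamma}$, this follows from Lemma \ref{lem:far} with $X=Y=U$.

Suppose that \eqref{eq:thin} fails at a point with $|x|\le\Lambda t^{1-\gamma}$, and put $r=\eps t^\gamma/3$. Since $M'(t)$ has a tubular neighborhood of radius $c\sqrt t>r$, the point $x$ lies in a closed ball $\overline B_r(q)\subset F_t(U')$. Since $F_t(\cC)$ has no interior, there is $z\in B_{r/2}(q)\setminus F_t(\cC)$. Then
\[
d_{U'}(z,t)\ge r/2,\qquad d_U(z,t)\ge3r-|x-z|\ge r/2,\qquad|z|\le(\Lambda+1)t^{1-\gamma}.
\]
Apply Proposition \ref{prop:compare} with $(X,Y)=(U,W)$ and with $(X,Y)=(U',W')$. For small $t$ it gives $z\in F_t(W)\cap F_t(W')=F_t(\cC)$, a contradiction. This proves \eqref{eq:thin}.

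Now take $X=U$ and $Z=\cF(M)\subset\cF(U')$ in Proposition \ref{prop:barrier}. By \eqref{eq:thin}, $Z_\eps$ stays away from $t=0$, so it is compact. It has no earliest point, so it is empty. Since $\delta$ does not depend on $\eps$, letting $\eps\to0$ shows that $d_U=0$ on $F_t(M)$ for $0<t\le\delta$. Thus $F_t(M)\subset\partial F_t(U)=M(t)\subset F_t(M)$. Likewise $F_t(M)=M'(t)$ for small $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
If $\cC$ fattens, the last step in the proof of Theorem \ref{thm:structure} shows that $F_t(M)$ contains a ball for all small $t>0$. If not, $F_t(M)$ is a smooth hypersurface for all small $t>0$, by Theorems \ref{thm:structure} and \ref{thm:unique}.
\end{proof}

\section{The critical double cone}\label{sec:counter}

Write points of $\RR^{n+1}$ as $(y,z)\in\RR^n\times\RR$, and set
\[
P=\{z=0\},\qquad W_a=\{|y|\le a|z|\}\quad(a>0).
\]
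We use two classical examples. For some $a$, there is a connected smooth expander $\Gamma$ with $\sqrt t\,\Gamma\to\partial W_a$ as $t\searrow0$ (\cite{AIC}, \cite[Theorem 1]{Hel}). There is also Angenent's shrinking doughnut $D$ \cite{Ang}. It is a closed embedded hypersurface, rotationally symmetric about the $z$-axis, that misses this axis and meets $P$, and $F_t(D)=\sqrt{1-t}\,D$ for $0\le t\le1$. Its use as a barrier for narrow cones is standard; see \cite{BW}.

\begin{lemma}\label{lem:critical}
There is a smallest $a_*>0$ such that $F_1(W_{a_*})$ meets $P$. For $W=W_{a_*}$, the cone $\cC=\partial W$ fattens, and some component of $\Sigma$ has points on both sides of $P$.
\end{lemma}

\begin{proof}
Let $I$ be the set of $a>0$ for which $F_1(W_a)$ meets $P$. It is nonempty, because $\Gamma$ meets $P$ and lies in $F_1(W_a)$ for the corresponding $a$.

For small $a$, the doughnut misses $W_a$. By (F1), $\sqrt{1-t}\,D$ then misses $\sqrt t\,F_1(W_a)$ for $0<t\le1$. So $F_1(W_a)$ misses $\bigcup_{s\ge0}sD\supset P$. Hence $a_*=\inf I>0$. By \eqref{eq:sphere}, the sets $F_1(W_a)\cap P$ are uniformly bounded for bounded $a$. So (F2) gives $a_*\in I$.

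Let $W=W_{a_*}$. The set $F_1(W)\cap P$ is nonempty and bounded, so $\Sigma$ meets $P$. The plane $P$ is an expander, and it is not a component of $\Sigma$ or $\Sigma'$, since these are asymptotic to $\cC$. By the strong maximum principle, a component of $\Sigma$ that meets $P$ has points on both sides of it. On the other hand $P\subset W'$, so $P\subset F_1(W')$, and the strong maximum principle shows that $\Sigma'$ misses $P$. Thus $\Sigma\ne\Sigma'$, and $\cC$ fattens.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
We build $U$ so that it is narrower than the critical cone at a sequence of scales tending to zero. For $k\ge1$ let $a_k=(1-2^{-k})a_*$. Then $F_{1/k}(W_{a_k})$ misses $P$. By (F2) and \eqref{eq:sphere}, there is a decreasing sequence $\eps_k>0$ such that
\begin{equation}\label{eq:miss}
F_{1/k}(X_k)\cap P=\emptyset,\qquad\text{where }X_k=\{|y|\le a_k|z|+a_*\eps_k\}.
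\end{equation}
Define
\[
\rho(z)=a_*\sum_{j=1}^\infty2^{-j}\eps_j\tanh(z/\eps_j),\qquad
U=\Big\{|z|\le1,\ |y|\le\rho(|z|)\sqrt{1-|z|}\Big\},
\]
and let $M=\partial U$.

\emph{$M$ has a conical singularity modeled on $\partial W_{a_*}$.} For $z>0$ and $m\ge0$, the $m$th derivative of $z\mapsto s\tanh(z/s)$ is bounded by $C_mz^{1-m}$, uniformly in $s>0$. As $s\to\infty$, this function converges to $z$ in $C^\infty_{\rm loc}$. By dominated convergence, $\rho$ is smooth on $(0,\infty)$, and $\lambda\rho(z/\lambda)\to a_*z$ in $C^\infty_{\rm loc}(0,\infty)$ as $\lambda\to\infty$. At $z=\pm1$, $M$ is a regular level set of $|y|^2-(1-|z|)\rho(|z|)^2$, so it is smooth there too.

\emph{The flow leaves $P$ at once.} Using $\tanh s\le s$ for the terms $j\le k$ and $\tanh s\le1$ for the others, we get $\rho(z)\le a_kz+a_*\eps_k$ for $z\ge0$. So $U\subset X_k$, and $F_{1/k}(U)$ misses $P$ for every $k$ by \eqref{eq:miss}. Since $U$ is compact and $P$ is a static flow, (F1) gives
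\begin{equation}\label{eq:split}
F_t(U)\cap P=\emptyset\qquad\text{for all }t>0 .
\end{equation}
In particular $t^{-1/2}M(t)$ misses $P$. By Lemma \ref{lem:critical}, it cannot converge locally smoothly to $\Sigma$.

\emph{$M$ never fattens.} Let $U_\pm=U\cap\{\pm z\ge0\}$. Conditions (Z1) and (Z2) are local and concern only positive times. So by \eqref{eq:split}, $\cF(M)\cap\{\pm z\ge0\}$ is a weak set flow starting from $\partial U_\pm$. Hence
\[
F_t(M)\subset F_t(\partial U_+)\cup F_t(\partial U_-).
\]
The function $\rho(z)\sqrt{1-z}$ is concave on $[0,1]$, being the product of two nonnegative concave functions, one increasing and one decreasing. So $U_\pm$ are convex bodies.

The boundary of a convex body does not fatten, by the following scaling argument (cf.\ \cite{Son}). It is disjoint from its nontrivial dilates about an interior point. By (F1), its track is disjoint from the corresponding parabolic dilates, and so has no interior in spacetime. But a ball in one time slice would sweep out such an interior as it shrinks.

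Thus $F_t(M)$ lies in the union of two closed sets without interior, and so has no interior.
\end{proof}

\begin{remark}\label{rem:jacobi}
Suppose that $\Sigma$ carries a function $v>0$ with $Lv=0$ and $v\to\infty$ at infinity, as asserted in \cite[Lemma 2.5]{CDHS}. Then $\Sigma$ is strictly stable. Indeed, integration by parts gives
\[
Q(\zeta)=\int_\Sigma v^2|\nabla(\zeta/v)|^2e^{|x|^2/4}\qquad\text{for }\zeta\in C_c^\infty(\Sigma).
\]
The spectrum of $L$ is discrete \cite[Lemma 4.1]{BW}. So if $\lambda_1=0$, there is a nonzero $\zeta$ in the weighted space $H^1$ with $Q(\zeta)=0$. By the identity and Fatou's lemma, $\zeta/v$ is locally constant. This is impossible, because $v$ is not square integrable on any component of $\Sigma$.

By Theorems \ref{thm:dichotomy} and \ref{thm:counter}, (S) fails for the critical double cone. So \cite[Lemma 2.5]{CDHS} fails for this cone. That lemma is deduced from \cite[Lemma 2.2]{DS}, which assumes a family of expanders depending \emph{differentiably} on the cone. The outermost expanders of nearby cones need not form such a family.
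\end{remark}

\begin{thebibliography}{CCMS24}

\bibitem[Ang92]{Ang}
S.~B. Angenent, \emph{Shrinking doughnuts}, in: Nonlinear diffusion equations and their equilibrium states, 3, Birkh\"auser, 1992, 21--38.

\bibitem[AIC95]{AIC}
S.~Angenent, T.~Ilmanen and D.~L. Chopp, \emph{A computed example of nonuniqueness of mean curvature flow in $\RR^3$}, Comm. Partial Differential Equations \textbf{20} (1995), 1937--1958.

\bibitem[BW23]{BW}
J.~Bernstein and L.~Wang, \emph{An integer degree for asymptotically conical self-expanders}, Calc. Var. Partial Differential Equations \textbf{62} (2023), Paper No. 200.

\bibitem[Che26]{Chen}
J.~Chen, \emph{Genus increase in closed mean curvature flows}, arXiv:2610.35000.

\bibitem[CGG91]{CGG}
Y.~G. Chen, Y.~Giga and S.~Goto, \emph{Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations}, J. Differential Geom. \textbf{33} (1991), 749--786.

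\bibitem[CCMS24]{CCMS}
O.~Chodosh, K.~Choi, C.~Mantoulidis and F.~Schulze, \emph{Mean curvature flow with generic initial data}, Invent. Math. \textbf{237} (2024), 121--220.

\bibitem[CDHS24]{CDHS}
O.~Chodosh, J.~M. Daniels-Holgate and F.~Schulze, \emph{Mean curvature flow from conical singularities}, Invent. Math. \textbf{238} (2024). Numbering follows arXiv:2312.00759.

\bibitem[DS20]{DS}
A.~Deruelle and F.~Schulze, \emph{Generic uniqueness of expanders with vanishing relative entropy}, Math. Ann. \textbf{377} (2020), 1095--1127.

\bibitem[ES91]{ES}
L.~C. Evans and J.~Spruck, \emph{Motion of level sets by mean curvature. I}, J. Differential Geom. \textbf{33} (1991), 635--681.

\bibitem[Gig06]{Giga}
Y.~Giga, \emph{Surface evolution equations: a level set approach}, Birkh\"auser, 2006.

\bibitem[Hel12]{Hel}
S.~Helmensdorfer, \emph{A model for the behavior of fluid droplets based on mean curvature flow}, SIAM J. Math. Anal. \textbf{44} (2012), 1359--1371. Numbering follows arXiv:1102.3546.

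\bibitem[HW20]{HW}
O.~Hershkovits and B.~White, \emph{Nonfattening of mean curvature flow at singularities of mean convex type}, Comm. Pure Appl. Math. \textbf{73} (2020), 558--580.

\bibitem[HW23]{HWavoid}
O.~Hershkovits and B.~White, \emph{Avoidance for set-theoretic solutions of mean-curvature-type flows}, Comm. Anal. Geom. \textbf{31} (2023); arXiv:1809.03026.

\bibitem[Hui90]{Hui}
G.~Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem[Ilm94]{Ilm}
T.~Ilmanen, \emph{Elliptic regularization and partial regularity for motion by mean curvature}, Mem. Amer. Math. Soc. \textbf{108} (1994), no.~520.

\bibitem[Ilm95]{IlmLect}
T.~Ilmanen, \emph{Lectures on mean curvature flow and related equations}, Trieste, 1995; arXiv:2601.21952.

\bibitem[SW20]{SW}
F.~Schulze and B.~White, \emph{A local regularity theorem for mean curvature flow with triple edges}, J. Reine Angew. Math. \textbf{758} (2020), 281--305.

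\bibitem[Son93]{Son}
H.~M. Soner, \emph{Motion of a set by the curvature of its boundary}, J. Differential Equations \textbf{101} (1993), 313--372.

\bibitem[Whi05]{Whi}
B.~White, \emph{A local regularity theorem for mean curvature flow}, Ann. of Math. (2) \textbf{161} (2005), 1487--1519.

\end{thebibliography}

\end{document}
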